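\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\etop}{e_{\mathrm{top}}}
\DeclareMathOperator{\abssep}{abssep}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\RE}{Re}

\title{Nearly Equal Moduli of Roots of Integer Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How close can two distinct moduli of roots of an integer polynomial of degree
$d$ and height $H$ be? On the basis of examples of degree at most six, Bugeaud,
Dujella, Fang, Pejkovi\'c and Salvy suggested the answer $H^{-d-1}$. In large
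degree, the known examples reach $H^{-d+1}$. We show that the suggested exponent
is wrong by a factor of at least $2-o(1)$: the difference can be as small as
$H^{-2d+O(d^{3/4})}$, even for the two largest moduli. Explicit families with
exponent $(4d-11)/3$ give counterexamples already in degree $15$, including
irreducible ones. For trinomials of degree $d\ge3$ we determine the exponent
exactly; it is $\lceil d/2\rceil$.
\end{abstract}

\maketitle

\section{Introduction}

Bounding the distance between the roots of a polynomial $f\in\Z[x]$ in terms of
its degree and its \emph{height} $H(f)$, the largest absolute value of a
coefficient, is a classical problem (see, e.g., \cite{BD,Mahler,Mignotte}).
The growth of a linear recurrence, however, depends on the order of its
characteristic roots by modulus. The precision needed to find this order is
measured by the \emph{absolute separation}
\[
 \abssep(f)=\min\bigl\{\,\bigl||\alpha|-|\beta|\bigr| \ :\
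 f(\alpha)=f(\beta)=0,\ |\alpha|\neq|\beta|\,\bigr\}.
\]
We also write $\gap(f)$ for the difference between the two largest distinct
moduli of roots of $f$. The corresponding exponents are
\[
 e(d)=\limsup_{H(f)\to\infty}\frac{-\log\abssep(f)}{\log H(f)},\qquad
 \etop(d)=\limsup_{H(f)\to\infty}\frac{-\log\gap(f)}{\log H(f)},
\]
where $f$ runs over the integer polynomials of degree $d$ with roots of at
least two different moduli. Clearly $e(d)\ge\etop(d)$.

It is known that $d-1\le e(d)=O(d^3)$, that $e(3)=4$, and that $e(d)\ge d+1$
for $d=4,5,6$ \cite{BDFPS,BDPS}. Bugeaud, Dujella, Fang, Pejkovi\'c and Salvy
end their study \cite[Section 4]{BDFPS} with three questions. They put forward
the first as a tentative conjecture.
\begin{enumerate}
 \item[(A)] Is $e(d)=d+1$?
 \item[(B)] How small can $\gap(f)$ be, and does it behave differently from
 $\abssep(f)$?
 \item[(C)] Koiran's separation bound for the roots of a trinomial depends only
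 mildly on the degree. Is there a similar bound for their moduli?
\end{enumerate}

We answer (A) and (C) in the negative, and we give a lower bound for the
exponent in (B). Our main result (Theorem \ref{Thm:Main}) is
\[
 e(d)\ \ge\ \etop(d)\ \ge\ 2d-O(d^{3/4}).
\]
The polynomials in the proof have two factors. The first has small degree $r$
and a root $\alpha$ extremely close to the unit circle. The second has a root
obtained by perturbing $i|\alpha|$, in such a way that the modulus changes only
to fourth order. The number $|\alpha|^2$ has a much larger Mahler measure than
$\alpha$. For this reason the first factor accounts for only about $1/r$ of the
logarithmic height of the product.

For moderate degrees we write down two explicit families. They show that
$e(d)\ge(4d-11)/3$ whenever $d\ge6$ is divisible by $2$ or by $3$, and that
$e(d)>d+1$ for $d=15$, $d=16$ and all $d\ge18$ (Theorem \ref{Thm:Explicit}).
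If $3$ divides $d$, the polynomials can be taken irreducible
(Proposition \ref{Prop:Irreducible}). For trinomials, the optimal exponent is
$\lceil d/2\rceil$, and the separation can be exponentially small in $d$ even
when the height is $4$ (Theorem \ref{Thm:Trinomials}).

Section \ref{Sec:Prelim} contains notation and a perturbation formula, and
Section \ref{Sec:Earlier} describes the earlier results. We prove the main
theorem in Section \ref{Sec:Large}. The explicit families appear in Section
\ref{Sec:Explicit}, and trinomials are treated in Section \ref{Sec:Trinomials}.
In Section \ref{Sec:Final} we list what remains open.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Heights}
The constants implied by $\ll$, $\gg$ and $\asymp$ depend only on the degree
$d$. For a polynomial $f=c\prod_{j=1}^m(x-z_j)$, the \emph{Mahler measure} is
$M(f)=|c|\prod_j\max(1,|z_j|)$. It is multiplicative, and it is at least $1$ if
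$f$ is a nonzero integer polynomial. We use the standard inequalities
\begin{equation}\label{Equ:Mahler}
 2^{-m}H(f)\ \le\ M(f)\ \le\ \sqrt{m+1}\,H(f).
\end{equation}
If $f(0)\ne0$, then also $M(f)=|f(0)|\prod_j\max(1,1/|z_j|)$.

\subsection{Perturbation of a root}
We need the classical Lagrange expansion for the logarithm of a root, with an
estimate for its terms.

\begin{lemma}\label{Lem:Lagrange}
Let $A,C\in\C[x]$, and let $\Delta$ be a closed disk with center $x_0\neq0$ and
radius $\tau\le|x_0|/2$. Assume that $x_0$ is a simple root of $A$ and the only
root of $A$ in $\Delta$. Put
\[
 g=-\frac CA,\qquad R_k(x_0)=\Res_{x=x_0}\,g(x)^k\,\frac{dx}{x}.
\]
If $|\eps g|\le\eta<1$ on $\partial\Delta$, then $A+\eps C$ has exactly one
root $x_\eps$ in $\Delta$, and
\[
 \log\frac{x_\eps}{x_0}=\sum_{k\ge1}\frac{\eps^kR_k(x_0)}{k},\qquad
 |\eps^kR_k(x_0)|\le\frac{2\tau}{|x_0|}\,\eta^k .
\]
\end{lemma}

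\begin{proof}
Since $A+\eps C=A(1-\eps g)$, the first claim is Rouch\'e's theorem. Take the
branch of $\log(x/x_0)$ on $\Delta$ that vanishes at $x_0$. The residue theorem
and an integration by parts give
\begin{align*}
 \log\frac{x_\eps}{x_0}
 &=\frac1{2\pi i}\int_{\partial\Delta}\log\frac{x}{x_0}\ d\log(1-\eps g)\\
 &=-\frac1{2\pi i}\int_{\partial\Delta}\log(1-\eps g)\,\frac{dx}{x}.
\end{align*}
Expand the last logarithm, and use $|x|\ge|x_0|/2$ to estimate each integral.
\end{proof}

Note that $R_k(x_0)$ is the coefficient of $u^{-1}$ in the Laurent series of
$g(x_0e^u)^k$ at $u=0$. For real $\eps$, the modulus of $x_\eps$ depends only on
the real parts of the numbers $R_k(x_0)$.

\section{Earlier Bounds and Constructions}\label{Sec:Earlier}

Mahler \cite{Mahler} proved in 1964 that distinct roots of a separable integer
polynomial of degree $d$ and height $H$ are at distance $\gg H^{-d+1}$. In the
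other direction, Mignotte \cite{Mignotte} considered $x^d-2(ax-1)^2$. Here a
polynomial of low degree is perturbed by a high power that is very small at its
roots. All our constructions use this device. Bugeaud and Dujella \cite{BD}
obtained the exponent $(2d-1)/3$ by multiplying a polynomial of large degree by
a linear one.

For moduli, the first bound $e(d)=O(d^3)$ is due to Gourdon and Salvy
\cite{GS}. It was improved by Dubickas and Sha \cite{DS}, among others, and the
best bounds known to us are the following.

\begin{thm}[Bugeaud, Dujella, Fang, Pejkovi\'c, Salvy \cite{BDFPS}]
\label{Thm:Known}
Let $\alpha,\beta$ be roots of an integer polynomial of degree $d$ and height
$H$, with $|\alpha|\ne|\beta|$. Then
$\bigl||\alpha|-|\beta|\bigr|\gg H^{-E}$, where
\[
 E=\begin{cases}
 d-1&\text{if both roots are real,}\\
 2(d-1)(d-2)&\text{if exactly one of them is real,}\\
 (d-1)(d-2)(d-3)/2&\text{if neither is real.}
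 \end{cases}
\]
\end{thm}

Bugeaud, Dujella, Pejkovi\'c and Salvy \cite{BDPS} had shown that the first
exponent is optimal in every degree. This gives $e(d)\ge d-1$, and we know of no
better earlier bound for $d\ge9$. The examples with exponent $d+1$ for
$d=4,5,6$ in \cite{BDFPS} start from a polynomial with several roots of equal
modulus. A perturbation is then found, by computer algebra, for which the first
terms in the expansions of two moduli agree. We use the same principle. But we
cancel only three terms, whatever the degree, and spend the degree on making the
perturbation small.

Much more is known for trinomials. Bohl \cite{Bohl} counted their roots in a
disk by means of the triangle formed by the absolute values of the three terms.
His theorem implies that at most two roots of $x^{s+t}+px^t+q$, with $pq\ne0$
and $s,t$ coprime, have the same modulus; see Theobald and de Wolff
\cite[Proposition 4.3]{TdW}. Inequality \eqref{Equ:Triangle} below is a
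quantitative form of this fact. Question (C) refers to the following result.

\begin{thm}[Koiran \cite{Koiran}]\label{Thm:Koiran}
There is an absolute constant $c$ with the following property. If the degree and
the height of an integer trinomial are at most $\exp(L)$, where $L\ge1$, then
any two distinct complex roots of it are at distance at least $\exp(-cL^3)$.
\end{thm}

\section{The Exponent in Large Degree}\label{Sec:Large}

Throughout this section we fix integers $r\ge4$ and $d\ge5r^3$, and we put
\begin{equation}\label{Equ:Parameters}
 D=r^3,\qquad n=\Bigl\lfloor\frac{d+1-r}{2}\Bigr\rfloor-D .
\end{equation}
Then $n\ge(d-r)/2-D\ge D$. The integer parameter $T$ tends to infinity, and all
statements are meant for sufficiently large $T$.

We start with the factor of small degree. Integer polynomials with roots just
outside the unit circle were studied by Uray \cite{Uray}. We need control of the
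remaining roots as well, and we obtain it from a tridiagonal matrix of the kind
used by Schwarz \cite{Schwarz} in stability theory.

\begin{lemma}\label{Lem:Q}
There are a constant $\rho>1$, depending only on $r$, and a polynomial
$Q\in\Z[x]$ of degree $r$ with $H(Q)\ll T$, such that
\begin{enumerate}
 \item $Q$ has two non-real roots $\alpha,\bar\alpha$ with
 $|\alpha|^2-1\sim2T^{1-r}$, and
 \item the other $r-2$ roots of $Q$ have modulus greater than $\rho^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the real skew-symmetric tridiagonal $r\times r$ matrix with superdiagonal
$(1,\dots,1,\sqrt T)$, and let $J$ be obtained from it by changing the upper
left entry to $1$. Its leading principal submatrices of size $k<r$ have the
characteristic polynomials $\chi_k$ given by
\[
 \chi_0=1,\qquad\chi_1=w-1,\qquad\chi_k=w\chi_{k-1}+\chi_{k-2}.
\]
The characteristic polynomial of $J$ is
$\chi=w\chi_{r-1}+T\chi_{r-2}\in\Z[w]$.

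Let $v$ be an eigenvector, with eigenvalue $w$, of $J$ or of one of these
submatrices. Then $v_1\neq0$, since $v_1$ determines the other coordinates
successively. Taking the real part of $\bar v^{\top}Jv$, or of the same
expression for the submatrix, gives
\begin{equation}\label{Equ:RealPart}
 \RE w=|v_1|^2/\|v\|^2>0 .
\end{equation}

As $T\to\infty$, we have $\chi/T\to\chi_{r-2}$ and
$T^{-r/2}\chi(\sqrt T\,y)\to y^{r-2}(y^2+1)$. So $r-2$ roots of $\chi$ converge
to the roots of $\chi_{r-2}$, which have positive real part by
\eqref{Equ:RealPart}. The other two roots are $w_0,\bar w_0$ with
$w_0\sim i\sqrt T$. An eigenvector of $J$ for $w_0$ is
\[
 v=\bigl(\chi_0(w_0),\dots,\chi_{r-2}(w_0),\ \chi_{r-1}(w_0)/\sqrt T\bigr).
\]
Here $\|v\|^2\sim2T^{r-2}$, so that $\RE w_0\sim\frac12T^{2-r}$.

Now put $Q(x)=(x-1)^r\chi\bigl(\frac{x+1}{x-1}\bigr)$. Its coefficient of $x^r$
is $\chi(1)>0$, and $H(Q)\ll T$. Its roots are the numbers $(w+1)/(w-1)$ with
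$\chi(w)=0$. Both claims follow from
\[
 \Bigl|\frac{w+1}{w-1}\Bigr|^2-1=\frac{4\RE w}{|w-1|^2}.\qedhere
\]
\end{proof}

We write
\[
 b=|\alpha|^2,\qquad \delta=b-1\asymp T^{1-r}.
\]
Let $S\in\Z[z]$ be the primitive minimal polynomial of $b$, let $s$ be its
degree, and write $S(z)=(z-b)S_1(z)$.

\begin{lemma}\label{Lem:S}
We have $s\le r(r-1)/2$ and $M(S)\asymp T^{r-1}$. Moreover,
$|S_1(z)|\asymp T^{r-1}$ for $|z|\le\rho^2$.
\end{lemma}

\begin{proof}
Let $q$ be the leading coefficient of $Q$, and let $\alpha_1,\dots,\alpha_r$ be
its roots. Consider
\[
 \widehat S(z)=q^{r-1}\prod_{j<k}(z-\alpha_j\alpha_k).
\]
The product is symmetric in the roots and has degree $r-1$ in each of them.
Hence $\widehat S\in\Z[z]$. As $b=\alpha\bar\alpha$ is a root, $S$ divides
$\widehat S$ in $\Z[z]$. This gives the bound on $s$, and
\[
 M(S)\le M(\widehat S)\le M(Q)^{r-1}\ll T^{r-1}.
\]
By Lemma \ref{Lem:Q}, every root $b'$ of $S_1$ satisfies $|b'|>\rho^3$. For
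$|z|\le\rho^2$ we therefore have $|z-b'|\asymp|b'|$, and so
$|S_1(z)|\asymp M(S)$. Finally, $S(1)$ is a nonzero integer. Thus
$1\le|S(1)|=\delta\,|S_1(1)|\ll\delta M(S)$, which gives $M(S)\gg T^{r-1}$.
\end{proof}

The polynomial $S(-x^2)$ has the root $i\sqrt b$, of the same modulus as
$\alpha$. We will perturb it by an odd polynomial. By symmetry, the terms of odd
order in Lemma \ref{Lem:Lagrange} then leave the modulus unchanged. The term of
order two is removed by the next lemma, whose proof is the pigeonhole argument
of Siegel's lemma.

\begin{lemma}\label{Lem:B}
There is a polynomial $B\in\Z[z]$ with $\deg B<D$, $H(B)\ll T^r$ and
$B(b)\ne0$, such that the function
\[
 W(z)=\frac{(1-z)^nB(z)}{S_1(z)}
\]
satisfies $W'(b)=0$.
\end{lemma}

\begin{proof}
We have $S_1(b)=S'(b)$ and $S_1'(b)=S''(b)/2$. So $W'(b)=0$ if and only if the
polynomial
\[
 \mathcal L(B)=2(1-z)S'B'-\bigl((1-z)S''+2nS'\bigr)B
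\]
vanishes at $b$.

Let $X$ be a positive integer. There are $X^{2D}$ pairs $(B,E)$ of polynomials
of degree less than $D$ whose $D$ coefficients lie in $\{1,\dots,X\}$. For each
pair, $\mathcal L(B)+SE$ is an integer polynomial of degree less than $D+s$ and
height $\ll M(S)X$. The number of such polynomials is $\ll(M(S)X)^{D+s}$.
Consequently, for some
\[
 X\ll M(S)^{(D+s)/(D-s)},
\]
two different pairs give the same polynomial. Their difference is a nonzero pair
$(B,E)$ with $\mathcal L(B)=-SE$ and $H(B)\le X$. In particular, $B\ne0$ and
$\mathcal L(B)$ vanishes at $b$. Since $D\ge(2r-1)s$, we have
$(D+s)/(D-s)\le r/(r-1)$. Lemma \ref{Lem:S} now gives $H(B)\ll T^r$.

Suppose that $B(b)=0$. As $\mathcal L(B)$ vanishes at $b$ and
$(1-b)S'(b)\neq0$, we also have $B'(b)=0$. Then $S^2$ divides $B$ in $\Z[z]$, so
that $M(B)\ge M(S)^2\gg T^{2r-2}$. Since $2r-2>r$, this contradicts
\eqref{Equ:Mahler} for large $T$.
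\end{proof}

We can now construct the factor of large degree.

\begin{prop}\label{Prop:P}
There is a positive integer $\lambda\asymp T$ such that
\[
 P(x)=\lambda S(-x^2)+x(1+x^2)^nB(-x^2)
\]
has exactly two roots $\gamma,\bar\gamma$ in the disk $|x|\le\rho$, and
\[
 0<\bigl||\gamma|-|\alpha|\bigr|\ll\delta^{4n-3}.
\]
\end{prop}

\begin{proof}
Put $A(x)=S(-x^2)$, $C(x)=x(1+x^2)^nB(-x^2)$ and $x_0=i\sqrt b$. With $z=-x^2$
we have
\begin{equation}\label{Equ:g}
 g(x)=-\frac{C(x)}{A(x)}=-\frac{x\,W(z)}{z-b}.
\end{equation}

\emph{The roots in the disk.} By Lemma \ref{Lem:S}, the only roots of $A$ with
$|x|\le\rho$ are the simple roots $\pm x_0$. On the circle $|x|=\rho$ we have
$|A|\gg T^{r-1}$ and $|C|\ll T^r$. Hence $|g|\le c_0T$ on this circle, for a
positive integer $c_0$ independent of $T$. We restrict $\lambda$ to the values
\begin{equation}\label{Equ:lambda}
 c_0T+1,\ \dots,\ c_0T+2d+1 .
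\end{equation}
For each of them, $P=\lambda A+C$ has exactly two roots with $|x|\le\rho$, by
Rouch\'e's theorem.

\emph{The upper bound.} Let $\Delta$ be the disk $|x-x_0|\le\delta$. On its
boundary, $|z-b|\asymp\delta$ and $|1-z|\ll\delta$. Thus
$|A|\asymp\delta T^{r-1}\asymp1$ there, and
\[
 |g/\lambda|\ll\delta^nT^{r-1}\asymp\delta^{n-1}.
\]
Lemma \ref{Lem:Lagrange} applies with $\eps=1/\lambda$ and
$\eta\ll\delta^{n-1}$. It yields a root $\gamma=\gamma_\lambda\in\Delta$ of $P$.
This root is not real, so the second root in the disk is $\bar\gamma$.

The rational function $W$ has real coefficients. By \eqref{Equ:g}, $g(x_0e^u)$
is therefore $i$ times a Laurent series in $u$ with real coefficients. Hence
$\RE R_k(x_0)=0$ for odd $k$. Moreover, $x^2=-z$ and $dx/x=dz/(2z)$ give
\[
 R_2(x_0)=-\frac12\Res_{z=b}\frac{W(z)^2}{(z-b)^2}\,dz=-W(b)W'(b)=0 .
\]
Only the terms with $k\ge4$ contribute to the real part of the series in Lemma
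\ref{Lem:Lagrange}. We conclude that
\[
 \bigl|\log|\gamma/x_0|\bigr|\ll\delta\eta^4\ll\delta^{4n-3}.
\]
Since $|x_0|=|\alpha|$, this is the required upper bound.

\emph{The moduli are distinct for some $\lambda$.} We have $C(x_0)\ne0$, because
$B(b)\neq0$ and $b\ne1$. Hence $\gamma_\lambda\ne x_0$ and
$g(\gamma_\lambda)=\lambda$. In particular, the $2d+1$ numbers $\gamma_\lambda$
are distinct. If $|\gamma_\lambda|^2=b$, then
$b/\gamma_\lambda=\bar\gamma_\lambda$ and $g(\bar\gamma_\lambda)=\lambda$. So
$\gamma_\lambda$ is then a zero of
\[
 g(x)-g(b/x).
\]
This rational function is not identically zero. Indeed, $g$ vanishes to order at
least $n$ at $x=i$. At the point $b/i$ we have $z=b^2\ne1$, so the order of $g$
there is at most $\deg B<D\le n$. Finally, $A$ and $C$ have degree at most $d$
by \eqref{Equ:Parameters}, so $g(x)-g(b/x)$ has at most $2d$ zeros. Thus
$|\gamma_\lambda|\ne|\alpha|$ for at least one of the values
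\eqref{Equ:lambda}.
\end{proof}

Multiplying the two factors, we obtain the main theorem.

\begin{thm}\label{Thm:Main}
For all integers $r\ge4$ and $d\ge5r^3$,
\[
 e(d)\ \ge\ \etop(d)\ \ge\ \frac{r-1}{r+1}\,\bigl(2d-5r^3\bigr).
\]
In particular, there is an absolute constant $c$ such that
$e(d)\ge\etop(d)\ge2d-c\,d^{3/4}$ for all large $d$.
\end{thm}

\begin{proof}
By \eqref{Equ:Parameters}, the product $QP$ has degree at most
$r+2n+2D-1\le d$. Lemmas \ref{Lem:S} and \ref{Lem:B} give $H(P)\ll T^r$, and
hence $H(QP)\ll T^{r+1}$. The roots of $QP$ in the disk $|x|\le\rho$ are exactly
$\alpha,\bar\alpha,\gamma,\bar\gamma$. In particular, $0$ is not a root.

Therefore $f(x)=x^dQ(1/x)P(1/x)$ is an integer polynomial of degree exactly $d$
and height $\ll T^{r+1}$. Its two largest moduli of roots are $1/|\alpha|$ and
$1/|\gamma|$, and both tend to $1$. Proposition \ref{Prop:P} gives
\[
 0<\gap(f)\ll T^{-(r-1)(4n-3)}.
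\]
As $\gap(f)\to0$, the heights tend to infinity. The first claim follows from
$4n-3\ge2(d-r)-4r^3-3\ge2d-5r^3$. For the second, take
$r=\lfloor d^{1/4}\rfloor$.
\end{proof}

\section{Explicit Families}\label{Sec:Explicit}

The bound of Theorem \ref{Thm:Main} exceeds $d+1$ only when $d$ is close to a
thousand or larger, and its polynomials are reducible. We now give
counterexamples to (A) of much smaller degree.

Let $N\ge3$, and let $A,B\in\Z[y]$ be cubics with $A(0)=1$. Assume that the
roots of $A$ are $1,\omega,\bar\omega$, where $\omega$ is a non-real root of
unity. For positive integers $a$ we consider
\begin{equation}\label{Equ:Family}
 f_a(x)=A(ax)+x^NB(ax),
\end{equation}
which has degree $d=N+3$. With $g=-y^NB/A$ and the notation of Lemma
\ref{Lem:Lagrange}, put
\[
 \mu_k=R_k(1)-\RE R_k(\omega).
\]

\begin{lemma}\label{Lem:Transfer}
Assume that $\mu_1=\mu_2=\mu_3=0\neq\mu_4$. As $a\to\infty$, we have
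$H(f_a)\asymp a^3$. The three roots of $f_a$ of smallest modulus are a positive
root $\beta\sim1/a$ and a pair $\alpha,\bar\alpha$ with $\alpha\sim\omega/a$,
and
\[
 \beta-|\alpha|\ \sim\ \tfrac14\,\mu_4\,a^{-4N-1}.
\]
\end{lemma}

\begin{proof}
Let $b_3$ be the leading coefficient of $B$. Then $a^{-3}f_a$ converges to
$x^3(b_3x^N-1)$. This gives the height, and it shows that $N$ roots stay away
from $0$. Next, $f_a(y/a)=A(y)+\eps y^NB(y)$ with $\eps=a^{-N}$. Apply Lemma
\ref{Lem:Lagrange} in fixed small disks around $1$ and $\omega$. The root near
$1$ is real because it is unique. We obtain
$\log(\beta/|\alpha|)=\frac14\mu_4\eps^4+O(\eps^5)$.
\end{proof}

The hypothesis can be met for all odd $N$ and for all $N$ divisible by $3$.

\begin{lemma}\label{Lem:Odd}
Let $N\ge3$ be odd, $\omega=i$, and
\[
 A=(1-y)(1+y^2),\qquad B=(1-y)\bigl(N+1+(N-1)y^2\bigr).
\]
Then $\mu_1=\mu_2=\mu_3=0$ and $\mu_4=\frac43(N^3-N)$.
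\end{lemma}

\begin{proof}
The function $g$ has no pole at $1$, so $R_k(1)=0$. Near $i$ we have
\begin{align*}
 g(ie^u)&=i^Ne^{Nu}(\coth u-N)\\
 &=\frac{i^N}{u}\Bigl(1+\frac{2-3N^2}{6}\,u^2-\frac{N^3-N}{3}\,u^3+O(u^4)\Bigr).
\end{align*}
Thus $R_1(i)$ and $R_3(i)$ are purely imaginary, $R_2(i)=0$, and
$R_4(i)=-\frac43(N^3-N)$.
\end{proof}

\begin{lemma}\label{Lem:Three}
Let $N\ge3$ be divisible by $3$, $\omega=e^{2\pi i/3}$, $A=1-y^3$, and
\[
 B=(6N^2+6N+5)+6y-6y^2-(6N^2-6N+5)y^3 .
\]
Then $\mu_1=\mu_2=\mu_3=0$ and $\mu_4=-16N(6N^2+1)(26N^2+3)$.
\end{lemma}

\begin{proof}
For every cube root of unity $\zeta$ we have
\[
 g(\zeta e^u)=\frac{3e^{Nu}}{\sinh(3u/2)}
 \bigl(U+\zeta e^{-u/2}-\zeta^2e^{u/2}\bigr),
\]
where, with $V=-3N^2-\frac52$,
\begin{align*}
 U&=2N\cosh\tfrac{3u}2+\tfrac23V\sinh\tfrac{3u}2\\
  &=2N+Vu+\tfrac94Nu^2+\tfrac38Vu^3+O(u^4).
\end{align*}
Put $\sigma=e^{-u/2}-e^{u/2}=-u-u^3/24+O(u^5)$ and
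\[
 D_k=(U+\sigma)^k-\frac13\sum_{\zeta^3=1}
 \bigl(U+\zeta e^{-u/2}-\zeta^2e^{u/2}\bigr)^k .
\]
Since $R_k(\bar\omega)=\overline{R_k(\omega)}$, we have
$\mu_k=\frac32\bigl(R_k(1)-\frac13\sum_\zeta R_k(\zeta)\bigr)$. Also,
$3/\sinh(3u/2)=\frac2u\bigl(1-\frac38u^2+O(u^4)\bigr)$. For $k\le4$ it follows
that
\begin{equation}\label{Equ:mu}
 \mu_k=3\cdot2^{k-1}\,[u^{k-1}]\ e^{kNu}\bigl(1-\tfrac{3k}8u^2\bigr)D_k ,
\end{equation}
where $[u^j]$ denotes the coefficient of $u^j$. The multinomial theorem gives
\begin{align*}
 D_1&=\sigma,\\
 D_2&=2U\sigma+\sigma^2+2,\\
 D_3&=3U^2\sigma+3U\sigma^2+6U-3\sigma,\\
 D_4&=4U^3\sigma+6U^2\sigma^2+\sigma^4+12U^2-12U\sigma-6 .
\end{align*}
Inserting the series for $U$ and $\sigma$, we find $D_1=O(u)$ and
\begin{align*}
 D_2&=2-4Nu+O(u^2),\\
 D_3&=12N-(30N^2+12)u+\bigl(36N^3+\tfrac{99}2N\bigr)u^2+O(u^3),\\
 D_4&=(48N^2-6)-(176N^3+96N)u+(252N^4+396N^2+45)u^2\\
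 &\qquad-\bigl(216N^5+\tfrac{2272}3N^3+362N\bigr)u^3+O(u^4).
\end{align*}
So $\mu_1=\mu_2=0$. For $k=3$, the coefficient in \eqref{Equ:mu} is
\[
 12N\bigl(\tfrac92N^2-\tfrac98\bigr)-3N(30N^2+12)+36N^3+\tfrac{99}2N=0 .
\]
For $k=4$ we multiply $D_4$ by
$1+4Nu+(8N^2-\frac32)u^2+(\frac{32}3N^3-6N)u^3$. The coefficient of $u^3$ in the
product is
\[
 -104N^5-\tfrac{88}3N^3-2N=-\tfrac23N(6N^2+1)(26N^2+3).\qedhere
\]
\end{proof}

\begin{thm}\label{Thm:Explicit}
If $d\ge6$ is divisible by $2$ or by $3$, then
\[
 e(d)\ge\frac{4d-11}{3},\qquad \etop(d)\ge\frac{4d-13}{3},
\]
and the second bound is reached by monic polynomials. For every $d\ge6$ we have
$e(d)\ge(4d-15)/3$. In particular, $e(d)>d+1$ for $d=15$, $d=16$ and all
$d\ge18$.
\end{thm}

\begin{proof}
Under the first hypothesis, $N=d-3$ is odd or divisible by $3$. Take $f_a$ from
Lemma \ref{Lem:Odd} or Lemma \ref{Lem:Three}. By Lemma \ref{Lem:Transfer},
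$\abssep(f_a)\ll a^{-4N-1}\asymp H(f_a)^{-(4d-11)/3}$. The polynomial
$x^df_a(1/x)$ is monic and has the same height. Its two largest moduli are
$1/\beta$ and $1/|\alpha|$, and they differ by $\asymp a^{-4N+1}$. This proves
the first two bounds. For odd $d\ge7$, multiply the polynomials of degree $d-1$
by $x$. Finally, $(4d-11)/3>d+1$ for $d\ge15$, and $(4d-15)/3>d+1$ for
$d\ge19$.
\end{proof}

\begin{prop}\label{Prop:Irreducible}
For $A,B$ as in Lemma \ref{Lem:Three}, the polynomial $f_a$ is irreducible over
$\Q$ for infinitely many $a$. Hence, if $3$ divides $d$, the first two bounds of
Theorem \ref{Thm:Explicit} are reached by irreducible polynomials.
\end{prop}

\begin{proof}
We have $\RE B(\zeta)=12N\neq0$ whenever $\zeta^3=1$, so $A$ and $B$ are
coprime. By Eisenstein's criterion at the prime $y-1$, the polynomial
$A(y)+x^NB(y)$ is irreducible in $\C[x,y]$, and hence in
$\C[x^{\pm1},y^{\pm1}]$. The substitution $y=ax$ identifies this ring with
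$\C[x^{\pm1},a^{\pm1}]$. As \eqref{Equ:Family} has constant term $1$, it is
irreducible in $\C[x,a]$. By Hilbert's irreducibility theorem
\cite[Chapter 9]{Lang}, an irreducible polynomial in $\Q[x,a]$ of positive
degree in $x$ stays irreducible in $\Q[x]$ for infinitely many positive integer
values of $a$.
\end{proof}

\begin{exa}
In degree $16$, the polynomial
\[
 (1-ax)\bigl(1+a^2x^2+14x^{13}+12a^2x^{15}\bigr)
\]
has height $12a^3$ for large $a$, and two of its moduli differ by
$(728+o(1))a^{-53}$. The exponent $d+1$ corresponds to $a^{-51}$. In degree
$15$, two moduli of
\[
 1-a^3x^3+x^{12}\bigl(941+6ax-6a^2x^2-797a^3x^3\bigr)
\]
differ by $\asymp a^{-49}$, while $d+1$ corresponds to $a^{-48}$.
\end{exa}

\section{The Exponent for Trinomials}\label{Sec:Trinomials}

We turn to Question (C). A change of variables reduces it to the level sets of
\[
 \phi(w)=w^t(1-w)^s,\qquad s,t\ge1,\quad n=s+t .
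\]
The only critical point of $\phi$ outside $\{0,1\}$ is $t/n$, and it is simple.
Its critical value is $\kappa_0=t^ts^s/n^n$.

\begin{lemma}\label{Lem:Level}
Let $\kappa\ne0$ be real, let $\phi(w)=\phi(w')=\kappa$, and assume that
$\delta=\bigl|\log|w'/w|\bigr|>0$. Then one of the following holds, with
constants depending only on $n$:
\begin{enumerate}
 \item $\delta\gg\min(1,|\kappa|^{-1/n})$;
 \item $\delta\gg|\kappa|^{1/\ell}$ for some $\ell\in\{s,t\}$ with $\ell\ge2$;
 \item $0<|\kappa-\kappa_0|\le\kappa_0/2$ and
 $\delta\gg|\kappa-\kappa_0|^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\delta>1$ or $\kappa=\kappa_0$, then (1) holds. Assume otherwise. Since
$|\phi(w)|=|\phi(w')|$, we have $|w'|^2=|w|^2(1+O(\delta))$ and
$|1-w'|^2=|1-w|^2(1+O(\delta))$. The identity
\[
 (w-w')(w-\overline{w'})=(1-w)\bigl(|w'|^2-|w|^2\bigr)
 +w\bigl(|1-w'|^2-|1-w|^2\bigr)
\]
therefore gives
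\begin{equation}\label{Equ:Triangle}
 |w-w'|\,|w-\overline{w'}|\ \ll\ \delta\,|w|\,|1-w|\,\bigl(|w|+|1-w|\bigr).
\end{equation}
Both $w'$ and $\overline{w'}$ are solutions of $\phi=\kappa$ different from $w$.

If $|\kappa|$ is large, the solutions are asymptotic to the $n$-th roots of
$(-1)^s\kappa$. Their moduli and mutual distances are $\asymp|\kappa|^{1/n}$,
and \eqref{Equ:Triangle} gives (1).

If $|\kappa|$ is small, there is a cluster of $t$ solutions around $0$ and a
cluster of $s$ solutions around $1$. In a cluster of size $\ell$, the mutual
distances and the distances to the center are $\asymp|\kappa|^{1/\ell}$. As
$\delta\le1$, the points $w,w',\overline{w'}$ lie in the same cluster. Its size
is then at least $2$, and \eqref{Equ:Triangle} gives (2).

If $\kappa$ is close to $\kappa_0$, two solutions lie near $t/n$, at distance
$\asymp|\kappa-\kappa_0|^{1/2}$ from each other. This pair is stable under
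complex conjugation. If it equals $\{w,w'\}$, then both points are real, because
their moduli differ. They are positive, and (3) follows. Otherwise we may
assume by symmetry that $w$ is not in the pair. Then $w$ is at distance $\gg1$
from all other solutions, and \eqref{Equ:Triangle} gives (1).

The remaining $\kappa$ lie in a compact set without critical values. There the
solutions are bounded and uniformly separated, and \eqref{Equ:Triangle} again
gives (1).
\end{proof}

\begin{thm}\label{Thm:Trinomials}
Let $f\in\Z[x]$ be a trinomial of degree $d\ge3$ with roots of at least two
different moduli. Then
\[
 \abssep(f)\gg H(f)^{-\lceil d/2\rceil},
\]
and the exponent is optimal for every $d$. Moreover,
$\abssep(x^d+4x^2-1)\le2^{-(d+3)/2}$ for odd $d$. Hence Theorem
\ref{Thm:Koiran} does not extend to moduli.
\end{thm}

\begin{proof}
Write $f=x^j(ax^{mn}+bx^{mt}+c)$ with $abc\neq0$, $n=s+t$ and $\gcd(s,t)=1$, and
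put $H=H(f)$. Let $z,z'$ be roots with $|z|<|z'|$. By \eqref{Equ:Mahler} and the
formula after it, applied to $f/x^j$, every nonzero root has modulus $\gg1/H$,
and so does the product of two distinct nonzero roots. This settles the case
$z=0$. If $z\neq0$, it gives $|z'|\gg H^{-1/2}$.

Put $w=-az^{ms}/b$, and define $w'$ from $z'$ in the same way. Then
$1-w=-cz^{-mt}/b$, so that
\[
 \phi(w)=\phi(w')=\kappa:=(-1)^na^tc^s/b^n,\qquad H^{-n}\le|\kappa|\le H^n .
\]
With $\delta$ as in Lemma \ref{Lem:Level}, we have $\delta=ms\log|z'/z|$ and
hence $|z'|-|z|\gg|z'|\min(1,\delta)$. We go through the three cases of the
lemma.

In case (1), $|z'|-|z|\gg H^{-3/2}$. This suffices, as $d\ge3$.

In case (2), $|z'|-|z|\gg H^{-n/\ell-1/2}$. If $\ell\ge3$, then
$n/\ell+1/2\le n/2$. If $\ell=2$, then $n$ is odd, and
$(n+1)/2\le\lceil d/2\rceil$.

In case (3), $\kappa-\kappa_0$ is a nonzero rational number with denominator at
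most $(n|b|)^n$. So $\delta\gg|b|^{-n/2}$. From $|\phi(w')|\ge\kappa_0/2$ we get
$|w'|\gg1$. Thus $|z'|^{ms}\gg|b|/H$, and therefore $|z'|\gg|b|/H$. It follows
that $|z'|-|z|\gg|b|^{1-n/2}/H\ge H^{-n/2}$.

For the optimality, let $d$ be odd and consider $x^d+bx^2-1$ with $b\ge3$. (The
case $d=3$ appears in \cite{BDPS}.) This polynomial is negative at $0$ and
positive at $\pm\sqrt{2/b}$. So it has roots $\xi$ and $-\xi'$ with
$0<\xi,\xi'<\sqrt{2/b}$. Subtracting the two equations gives
$b(\xi'^2-\xi^2)=\xi^d+\xi'^d$, whence
\[
 0<\xi'-\xi\le b^{-1}(2/b)^{(d-1)/2}.
\]
Letting $b\to\infty$ shows that the exponent is optimal, and $b=4$ gives the
last assertion. For even $d$, multiply the examples of degree $d-1$ by $x$.
\end{proof}

\section{Final Remarks}\label{Sec:Final}

We have not determined $e(d)$ for any $d\ge4$. The upper bound of Theorem
\ref{Thm:Known} is still cubic in $d$, and it is open whether $e(d)=O(d)$. The
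pencils of polynomials of degree $d$ depend on $2d-2$ parameters. A naive count
thus allows two moduli to agree to order about $2d$ along a pencil, which leads
us to ask whether $e(d)\sim2d$. This count is only a heuristic.

Question (A) remains open for $4\le d\le14$ and for $d=17$. Question (B) is
answered only in part: our best asymptotic lower bound is the same for $e(d)$
and $\etop(d)$, but we do not know whether the two exponents coincide. Finally,
we do not know whether irreducible polynomials can reach the exponent
$2d-o(d)$.

\end{document}
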